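\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{$L^2$ estimates for the $\overline{\partial}$ operators in infinite dimensions: arbitrary weights and optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Zhang solved the $\db$ equation for square integrable forms on the whole space $\ell^p$, equipped with a Gaussian measure. We extend their theorem to every pseudoconvex open subset of every separable complex Banach space and to every plurisubharmonic weight, with the optimal constant $1/(t+1)$ for $(s,t+1)$-forms. The Gaussian measure may also be replaced by any measure whose finite dimensional conditional densities satisfy a uniform curvature bound. We then prove that square integrability of the solution cannot be improved at all, even for bounded data. In every bidegree, and for every nondecreasing $\Phi$ with $\Phi(x)/x^2\to\infty$, there is a bounded $\db$-closed form which has no solution in the Orlicz class $L^\Phi$ on any nonempty open set. In particular, the analogue of the Yu--Zhang theorem in $L^r$ is false for every $r>2$.
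\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\db u=f,
\end{equation}
where $f$ is a $\db$-closed $(s,t+1)$-form on an open subset of an infinite dimensional complex Banach space.

In finite dimensions, H\"ormander's theorem \cite{Hor} solves \eqref{eq} on any pseudoconvex open set with any plurisubharmonic weight. Moreover, a bounded closed form always has bounded local solutions. In infinite dimensions, the early results of Henrich \cite{Hen} and Raboin \cite{Rab} gave solutions on proper subspaces. Lempert \cite{Lem99} solved \eqref{eq} for Lipschitz $(0,1)$-forms on balls of $\ell^1$, and counterexamples to solvability in continuous functions were found by Coeur\'e, Lempert and Patyi (see \cite{Lem99,Pat00}). The following works on the $L^2$ theory are closest to ours.
\begin{itemize}
\item Nishimura \cite{Nis} studied differential forms on complex abstract Wiener spaces by means of Malliavin calculus. In a similar framework, Kusuoka and Taniguchi \cite{KT} studied domains on which \eqref{eq} is solvable.

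\item Yu and Zhang \cite{YZ} worked on the whole space $\ell^p$, $1\le p<\infty$, with a product Gaussian measure. Their main theorem gives, for each closed $f\in L^2_{(s,t+1)}(\ell^p)$, a solution with $\|u\|\le\|f\|$. The proof integrates out all but finitely many variables and passes to a weak limit.

\item Wang, Yu and Zhang \cite{WYZ} obtained $L^2$ estimates and existence theorems on pseudoconvex domains of the Hilbert space $\ell^2$, again for a Gaussian measure. They use differentiable weights and a smooth plurisubharmonic exhaustion function, whose existence was proved by Wang and Zhang \cite{WZ}.
\end{itemize}

Two questions remain after these works. Does H\"ormander's theorem hold in infinite dimensions with no Hilbert structure and no smoothness? And do better data give better integrable solutions? We show that the first answer is yes and the second is no. More precisely:
\begin{itemize}
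\item Let $P$ be a centered, rotation invariant Gaussian measure of full support on a separable complex Banach space. For every pseudoconvex open set $\Omega$ and every plurisubharmonic $\varphi$ on $\Omega$, we solve \eqref{eq} with
$$
\int_\Omega|u|^2e^{-\varphi}\dd P\le\frac1{t+1}\int_\Omega|f|^2e^{-\varphi}\dd P .
$$
The constant is optimal. This is a case of Theorem \ref{main}, which also covers non-Gaussian measures. Taking $\Omega=\ell^p$ and $\varphi=0$ recovers the main theorem of \cite{YZ}.

\item We deduce the basic estimate on the full domain of $\db$ and its adjoint (Corollary \ref{basic}). For spaces with the bounded approximation property, we also solve \eqref{eq} when $f$ is only square integrable near each point (Corollary \ref{local}).

\item For any prescribed growth faster than quadratic, and in any bidegree, we construct a closed form with $|f|\le1$ none of whose solutions has that integrability on any open set (Theorem \ref{sharp}). Hence, for $2\le q\le\infty$, all closed $L^q$ forms have $L^r$ solutions if and only if $r\le2$ (Corollary \ref{range}). Data in $L^q$ with $q<2$ are not considered here.
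\end{itemize}

For the existence theorem we keep the weak limit used in \cite{Rab,YZ}, but we freeze the remaining variables instead of integrating them out. Restriction to a slice preserves pseudoconvexity and plurisubharmonicity, so no regularization in infinite dimensions is needed.

The counterexample is the harder part. It is analogous to the theorem of Konyagin, Queff\'elec, Saksman and Seip \cite{KQSS} that the Riesz projection on the infinite torus does not map $L^\infty$ to $L^r$ for $r>2$. That theorem concerns one linear operator, whereas we must exclude every solution of \eqref{eq}, and our method is different. We use sums of many independent variables with rare large values, a device familiar from Rosenthal \cite{Ros}. The final step, which places finite dimensional examples in disjoint groups of variables, follows the pattern of \cite{Pat00}.

\section{Preliminaries}

\subsection{Some facts from complex analysis}

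An open subset of a complex Banach space is \emph{pseudoconvex} if its intersection with every finite dimensional complex affine subspace is pseudoconvex. Plurisubharmonic functions are upper semicontinuous, take values in $[-\infty,\infty)$, and may be identically $-\infty$ on a component. We use the convention $0\cdot\infty=0$. The pointwise norm of a form is the $\ell^2$ norm of its coefficients with strictly increasing multi-indices. Lebesgue measure on $\C^n$ is denoted by $\lambda_n$.

The first fact is H\"ormander's theorem \cite{Hor}, in the form given in \cite[Corollary 5.3]{Dem}.

\begin{lemma}\label{hormander}
Let $D\subset\C^n$ be pseudoconvex and open, let $\kappa>0$, and let $\psi(w)-\kappa|w|^2$ be plurisubharmonic on $D$. If $f$ is a $\db$-closed $(0,t+1)$-form with $\int_D|f|^2e^{-\psi}\dd\lambda_n<\infty$, then $\db u=f$ has a solution with
$$
\int_D|u|^2e^{-\psi}\dd\lambda_n\le\frac1{\kappa(t+1)}\int_D|f|^2e^{-\psi}\dd\lambda_n .
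$$
\end{lemma}

On a component where $\psi\equiv-\infty$ one has $f=0$ and takes $u=0$. The second fact is due to Patyi \cite{Pat15} and extends a theorem of Lempert \cite{Lem04}. It is used only in Corollary \ref{local}.

\begin{lemma}\label{domination}
Let $\Omega$ be a pseudoconvex open subset of a separable complex Banach space with the bounded approximation property. If $\omega:\Omega\to\R$ is locally bounded above, then there is a holomorphic map $H$ from $\Omega$ to a Banach space such that $\omega<\|H\|$.
\end{lemma}

\subsection{Borel probability measures on a Banach space}

Let $X$ be an infinite dimensional separable complex Banach space. Fix $e_j\in X$ and $z_j\in X^*$, $j\in\N$, with $z_j(e_k)=\delta_{jk}$. Put
$$
[n]\triangleq\{1,\dots,n\},\qquad X_n\triangleq\bigcap_{j\le n}\ker z_j .
$$
We identify $X$ with $\C^n\times X_n$ by writing $\z=(w,\z')$ for $\z=\sum_{j\le n}w_je_j+\z'$. For a Borel probability measure $P$ on $X$, let $P_n$ be its image on $X_n$. In every finite dimension $N$, we write $\gamma$ for the measure $\pi^{-N}e^{-|z|^2}\lambda_N$.

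\begin{definition}
We call $P$ \emph{admissible} if for every $n$ there is a Borel function $V_n:X\to\R$ such that
$$
\dd P=e^{-V_n}\dd\lambda_n\dd P_n .
$$
We call $P$ a \emph{standard Gaussian measure} if the $z_j$ separate points and are independent with law $\gamma$, if $\|e_j\|_X\to0$, and if every nonempty open set has positive measure.
\end{definition}

A separating sequence in $X^*$ generates the Borel $\sigma$-algebra. Thus, under a standard Gaussian measure, $(z_j)_{j\in F}$ is independent of $\z-\sum_{j\in F}z_je_j$ for every finite $F$. In particular, such a measure is admissible with $V_n=|w|^2+n\log\pi$.

\begin{example}\label{examples}\rm
1) The measure of \cite{YZ} on $\ell^p$ is the product of the measures $(2\pi a_j^2)^{-1}e^{-|\zeta|^2/(2a_j^2)}\lambda_1$, where $a_j>0$ and $\sum a_j<1$. It is standard Gaussian if $e_j$ is $\sqrt2\,a_j$ times the $j$th unit vector. This normalization absorbs the factors $2^{s+t}\mathbf a^{I,J}$ in the norms of \cite{YZ}.

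2) Every centered Gaussian measure on $X$ which has full support and is invariant under multiplication by $\sqrt{-1}$ is standard in suitable coordinates. Orthonormalize in $L^2(P)$ a linearly independent separating sequence in $X^*$ to obtain the $z_j$, and put $e_j=\int\overline{z_j(\z)}\,\z\dd P$. Then $\|e_j\|_X\to0$, because $g\mapsto\int g(\z)\,\z\dd P$ is a compact operator from $L^2(P)$ to $X$.

3) In the coordinates of 1), let the $z_j$ instead be independent with density proportional to $e^{-|\zeta|^2-|\zeta|^4}$. This gives an admissible measure on $\ell^p$, singular to that in 1), for which $V_n-|w|^2$ is plurisubharmonic.
\end{example}

\subsection{Definition of the $\overline{\partial}$ operator on open sets}

Let $P$ be admissible and let $\Omega\subset X$ be open. The sets
$$
\Omega_{\z'}\triangleq\{w\in\C^n:(w,\z')\in\Omega\},\qquad\z'\in X_n,
$$
are its \emph{$n$-slices}. An $(s,t)$-form on $\Omega$ is a formal sum
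$$
u=\sum_{|I|=s,\,|J|=t}u_{I,J}\dd z^I\wedge\mathrm d\overline z^J,\qquad |u|^2\triangleq\sum_{I,J}|u_{I,J}|^2 ,
$$
whose coefficients are Borel functions, taken modulo $P$-null sets. All multi-indices are strictly increasing. Let $\varepsilon^K_{j,J}$ be the sign of the permutation taking $(j,J)$ to $K$, and $0$ if there is none.

\begin{definition}\label{defdbar}
We write $\db u=f$ on $\Omega$ if, for every $n$ and $P_n$-almost every $\z'$, the coefficients of $u$ and $f$ are locally integrable on $\Omega_{\z'}$ and
\begin{equation}\label{slice}
f_{I,K}=(-1)^s\sum_{j,J}\varepsilon^K_{j,J}\frac{\partial u_{I,J}}{\partial\overline{z_j}}
\end{equation}
holds there in the sense of distributions, for all $I$ and all $K\subset[n]$.
\end{definition}

Clearly $\db u=f$ implies $\db f=0$.

\begin{remark}\label{fubini}\rm
Equation \eqref{slice} involves derivatives only in the variables indexed by $K$. Suppose that it holds on almost every $n$-slice, and let $K\subset F\subset[n]$. Then it holds in the variables $(z_j)_{j\in F}$ for almost every value of the other variables. To see this, test with products of a function of $(z_j)_{j\in F}$ and a function of $(z_j)_{j\in[n]\setminus F}$. Let the first factor run through a countable $C^1$-dense family in each rational ball, and apply Fubini's theorem to $\lambda_n\times P_n$, which has the same null sets as $P$.
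\end{remark}

The next lemma shows that on $\ell^p$ our operator is the one in \cite{YZ}, where \eqref{weakYZ} is taken as the definition.

\begin{lemma}\label{same}
Let $P$ be standard Gaussian and let $|u|,|f|\in L^2(X,P)$. Then $\db u=f$ on $X$ if and only if
\begin{equation}\label{weakYZ}
\int_Xf_{I,K}\overline\theta\dd P=(-1)^s\sum_{j,J}\varepsilon^K_{j,J}\int_Xu_{I,J}\,\overline{\Big(\overline{z_j}\theta-\frac{\partial\theta}{\partial z_j}\Big)}\dd P
\end{equation}
for all $I$, $K$, $n$ and all $\theta=\theta(z_1,\dots,z_n)\in C_c^\infty(\C^n)$.
\end{lemma}

\begin{proof}
Suppose that $\db u=f$. If $K\subset[n]$, test \eqref{slice} with $\theta e^{-|w|^2}$ and integrate in $\z'$. Otherwise, first multiply $\theta$ by a cutoff in $z_{n+1},\dots,z_{\max K}$, and dilate this cutoff to $1$ using dominated convergence.

Conversely, let $K\subset[n]$ and apply \eqref{weakYZ} to $\theta(w)\theta'(\z')$, where $\theta'$ is a smooth compactly supported function of finitely many further coordinates. Such $\theta'$ span a dense subspace of $L^2(P_n)$. Hence \eqref{slice}, tested with $\theta e^{-|w|^2}$, holds for almost every $\z'$. It remains to let $\theta$ run through a countable $C^1$-dense family in each ball of integer radius.
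\end{proof}

\section{$L^2$ estimate on finite dimensional slices}\label{sec3}

In this section and the next, $P$ is admissible, $\Omega\subset X$ is pseudoconvex and open, and $\varphi:\Omega\to[-\infty,\infty)$ is Borel. We put $\psi_n\triangleq V_n+\varphi$ and assume that, for some $\kappa>0$,
\begin{equation}\label{H}
w\mapsto\psi_n(w,\z')-\kappa|w|^2\ \text{ is plurisubharmonic on }\Omega_{\z'},\quad\forall\,n\in\N,\ \z'\in X_n .
\end{equation}
If $P$ is standard Gaussian, then \eqref{H} holds with $\kappa=1$ for every plurisubharmonic $\varphi$.

Denote by $L^2_{(s,t)}(\Omega,\varphi)$ the Hilbert space of $(s,t)$-forms with
$$
\|u\|_\varphi^2\triangleq\int_\Omega|u|^2e^{-\varphi}\dd P=\int_\Omega|u|^2e^{-\psi_n}\dd\lambda_n\dd P_n<\infty .
$$
Its elements vanish almost everywhere on $\{\varphi=-\infty\}$. They are locally square integrable on almost every slice, since $\psi_n$ is locally bounded above on slices. The index $I$ is only a parameter in \eqref{slice}, so we take $s=0$ in the rest of this section.

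Fix $n\ge t+1$. For $l\in\N$ and a closed ball $Q\subset\C^n$ with rational center and radius, set
$$
B_{Q,l}\triangleq\Big\{\z'\in X_n:\ Q\subset\Omega_{\z'},\ \int_Qe^{\psi_n(w,\z')}\dd\lambda_n(w)\le l\Big\}.
$$
These sets are Borel, and their union over $l$ is the open set $\{\z':Q\subset\Omega_{\z'}\}$. An \emph{$n$-test form} is a finite sum of forms
$$
\theta(w)\one_B(\z')\dd\overline z^K,
$$
where $K\subset[n]$, $|K|=t+1$, $\theta\in C_c^\infty(\operatorname{int}Q)$, and $B$ is a Borel subset of some $B_{Q,l}$. For such a form $\alpha$, write
$$
\mathfrak d\alpha\triangleq-\sum_{j,J,K}\varepsilon^K_{j,J}\frac{\partial\alpha_K}{\partial z_j}\dd\overline z^J .
$$
By the definition of $B_{Q,l}$, both $e^{\psi_n}\alpha$ and $e^{\psi_n}\mathfrak d\alpha$ have finite norm $\|\cdot\|_\varphi$.

\begin{lemma}\label{test}
Let $u\in L^2_{(0,t)}(\Omega,\varphi)$ and $f\in L^2_{(0,t+1)}(\Omega,\varphi)$. The equations \eqref{slice} with $K\subset[n]$ hold on almost every $n$-slice if and only if
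\begin{equation}\label{weak}
\langle u,e^{\psi_n}\mathfrak d\alpha\rangle_\varphi=\langle f,e^{\psi_n}\alpha\rangle_\varphi\quad\text{for all $n$-test forms }\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{weak} says that $\langle u,\mathfrak d\alpha\rangle-\langle f,\alpha\rangle$ has integral zero with respect to $\lambda_n\times P_n$. It therefore follows from the equations on slices by Fubini's theorem.

Conversely, fix $Q,l,K,\theta$ and let $B$ vary. We find that \eqref{slice}, tested with $\theta$, holds for almost every $\z'\in B_{Q,l}$. Let $\theta$ run through a countable $C^1$-dense subset of $C_c^\infty(\operatorname{int}Q)$, and take all $Q,l,K$. Outside one null set of $\z'$, the equations then hold in the interior of every rational ball $Q\subset\Omega_{\z'}$. These interiors cover the slice.
\end{proof}

\begin{proposition}\label{apriori}
If $f\in L^2_{(0,t+1)}(\Omega,\varphi)$ and $\db f=0$, then every $n$-test form $\alpha$ satisfies
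$$
|\langle f,e^{\psi_n}\alpha\rangle_\varphi|^2\le\frac{1}{\kappa(t+1)}\|f\|_\varphi^2\,\|e^{\psi_n}\mathfrak d\alpha\|_\varphi^2 .
$$
\end{proposition}

\begin{proof}
For almost every $\z'$, the form $\sum_{K\subset[n]}f_K(\cdot,\z')\dd\overline z^K$ satisfies the assumptions of Lemma \ref{hormander} on $\Omega_{\z'}$ with the weight $\psi_n(\cdot,\z')$. Let $v$ be the solution given there. Since $\alpha(\cdot,\z')$ is smooth with compact support in the slice,
\begin{align*}
\Big|\int_{\Omega_{\z'}}\langle f,\alpha\rangle\dd\lambda_n\Big|^2
&=\Big|\int_{\Omega_{\z'}}\langle v,\mathfrak d\alpha\rangle\dd\lambda_n\Big|^2\\
&\le\frac1{\kappa(t+1)}\int_{\Omega_{\z'}}|f|^2e^{-\psi_n}\dd\lambda_n\int_{\Omega_{\z'}}|\mathfrak d\alpha|^2e^{\psi_n}\dd\lambda_n .
\end{align*}
The first and last expressions do not contain $v$, so no measurable choice of $v$ is required. Take square roots, integrate with respect to $P_n$, and apply the Cauchy--Schwarz inequality.
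\end{proof}

\section{Solving the $\overline{\partial}$ equation on pseudoconvex open sets}

Our first main result is the following.

\begin{theorem}\label{main}
Let $P$ be admissible, let $\Omega\subset X$ be pseudoconvex and open, and assume \eqref{H}. Let $s,t\ge0$. For every $f\in L^2_{(s,t+1)}(\Omega,\varphi)$ with $\db f=0$, there is $u\in L^2_{(s,t)}(\Omega,\varphi)$ such that $\db u=f$ and
\begin{equation}\label{estimate}
\int_\Omega|u|^2e^{-\varphi}\dd P\le\frac1{\kappa(t+1)}\int_\Omega|f|^2e^{-\varphi}\dd P .
\end{equation}
In particular, this holds with $\kappa=1$ whenever $P$ is standard Gaussian and $\varphi$ is plurisubharmonic.
\end{theorem}

\begin{proof}
By solving for each $I$ separately and adding the estimates, we may assume that $s=0$. Fix $n\ge t+1$. By Proposition \ref{apriori}, the rule
$$
e^{\psi_n}\mathfrak d\alpha\longmapsto\langle f,e^{\psi_n}\alpha\rangle_\varphi
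$$
defines a conjugate linear functional on a subspace of $L^2_{(0,t)}(\Omega,\varphi)$, of norm at most $(\kappa(t+1))^{-1/2}\|f\|_\varphi$. The Riesz representation theorem gives a form $u_n$ which satisfies \eqref{estimate}, and satisfies \eqref{weak} for all $n$-test forms.

A subsequence of $\{u_n\}$ converges weakly to some $u$, which again satisfies \eqref{estimate}. Fix $n$ and let $n'\ge n$. By Lemma \ref{test} and Remark \ref{fubini}, the form $u_{n'}$ solves the equations \eqref{slice} with $K\subset[n]$ on almost every $n$-slice. Hence it satisfies \eqref{weak} for all $n$-test forms. This identity passes to the weak limit. Since $n$ is arbitrary, Lemma \ref{test} gives $\db u=f$.
\end{proof}

\begin{remark}\rm
The constant in \eqref{estimate} is optimal. Let $P$ be standard Gaussian, $\Omega=X$, $\varphi=0$ and $f=\mathrm dz^I\wedge\mathrm d\overline z^K$, so that $|f|=1$. Letting $\theta$ tend to $1$ in \eqref{weakYZ}, we see that every square integrable solution satisfies
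$$
1\le\|u\|_0^2\int_X\sum_{j\in K}|z_j|^2\dd P=(t+1)\|u\|_0^2 .
$$
Other values of $\kappa$ are obtained by rescaling the $e_j$. On the whole space without weight, the factor $t+1$ already occurs in the computation of \cite[Section 3]{YZ}.
\end{remark}

Let $T$ and $S$ be the $\db$ operators in
$$
L^2_{(s,t)}(\Omega,\varphi)\xrightarrow{\ T\ }L^2_{(s,t+1)}(\Omega,\varphi)\xrightarrow{\ S\ }L^2_{(s,t+2)}(\Omega,\varphi),
$$
with their maximal domains $D_T$ and $D_S$. They are closed by Lemma \ref{test}. Write $N_S$ for the kernel of $S$.

\begin{corollary}\label{basic}
Let $f\in D_S$, and let $g\in L^2_{(s,t)}(\Omega,\varphi)$ satisfy $\langle Tu,f\rangle_\varphi=\langle u,g\rangle_\varphi$ for all $u\in D_T$. Then
$$
\kappa(t+1)\|f\|_\varphi^2\le\|g\|_\varphi^2+\|Sf\|_\varphi^2 .
$$
\end{corollary}

\begin{proof}
Write $f=f_1+f_2$ with $f_1\in N_S$ and $f_2\perp N_S$. Solve $Tu=f_1$ by Theorem \ref{main}. Then $\|f_1\|_\varphi^2=\langle u,g\rangle_\varphi$, and so $\kappa(t+1)\|f_1\|_\varphi^2\le\|g\|_\varphi^2$. The form $f_2$ is the solution of least norm of $Sv=Sf$. Thus Theorem \ref{main} in the next degree gives $\kappa(t+2)\|f_2\|_\varphi^2\le\|Sf\|_\varphi^2$. Add the two inequalities.
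\end{proof}

When $T$ is densely defined, the assumption means that $g=T^*f$. For $\Omega=\ell^p$ and $\varphi=0$ we obtain the estimate asked for at the end of \cite[Section 3]{YZ}.

\begin{corollary}\label{local}
Let $X$ have the bounded approximation property, let $P$ be standard Gaussian, and let $\Omega$ be pseudoconvex and open. If $\db f=0$ and $|f|^2$ is integrable on a neighborhood of each point of $\Omega$, then \eqref{eq} has a solution on $\Omega$ with the same local integrability.
\end{corollary}

\begin{proof}
Choose a countable, locally finite open cover $\{U_i\}$ of $\Omega$ with $c_i\triangleq\int_{U_i}|f|^2\dd P<\infty$. The function $\omega=\sum_i(i+\log(1+c_i))\one_{U_i}$ is locally bounded. Lemma \ref{domination} gives a continuous plurisubharmonic function $\varphi=\|H\|>\omega$. Then $\|f\|_\varphi^2\le\sum_ie^{-i}$, so Theorem \ref{main} applies. The solution is locally square integrable because $\varphi$ is continuous.
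\end{proof}

\section{Obstructions to uniform estimates beyond $L^2$ on $\C^N$}

In this section $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\gamma)$, and $\vartheta$ is the formal adjoint of $\db$ in this space. For $(0,1)$-forms,
$$
\vartheta\Big(\sum_j\alpha_j\dd\overline{z_j}\Big)=\sum_j\Big(\overline{z_j}\alpha_j-\frac{\partial\alpha_j}{\partial z_j}\Big).
$$
Our aim is the following result.

\begin{proposition}\label{block}
For every $t\ge0$ and $\Lambda>0$ there is $C\ge1$ with the following property. For every $\epsilon>0$ there exist $N\in\N$, a bounded smooth $(0,t)$-form $u$ on $\C^N$, a compactly supported smooth $(0,t+1)$-form $\alpha$, and a Borel set $E\subset\C^N$ such that
\begin{gather*}
\sup|\db u|\le1,\qquad|(\db u,\alpha)|\ge\Lambda,\qquad\gamma(E)\le\epsilon,\\
\|\one_{E^c}\vartheta\alpha\|\le1,\qquad\|\alpha\|\le C,\qquad\|\vartheta\alpha\|\le C .
\end{gather*}
\end{proposition}

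The essential point is that $C$ does not depend on $\epsilon$. Any solution of $\db v=\db u$ satisfies $\Lambda\le\|v\|+C\|\one_Ev\|$. So either $v$ is large in $L^2$, or a fixed amount of its $L^2$ mass lies on a set of arbitrarily small measure.

\subsection{A family of test forms}

Fix smooth functions $\chi,\beta:\R\to[0,1]$ such that $\chi=1$ on $[-1,1]$, $\chi=0$ outside $(-2,2)$, $|\chi'|\le2$, $\beta=0$ on $(-\infty,-1]$, and $\beta=1$ on $[0,\infty)$.

The construction has two fixed parameters $0<\tau<\rho$ and an integer $m$ which tends to infinity. All limits below are taken as $m\to\infty$, and constants denoted by $M$ are independent of $m$. For $\zeta\in\C$, put
$$
h(\zeta)\triangleq\frac{\zeta^m}{\sqrt{m!}},\qquad
\xi(\zeta)\triangleq\frac{|\zeta|^2-m}{\sqrt m},\qquad
N\triangleq\big\lceil e^{m+\tau\sqrt m}\big\rceil .
$$
Under the probability measure $|h|^2\gamma$, the variable $\xi$ has density
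$$
g_m(\xi)=\frac{\sqrt m\,x^me^{-x}}{m!},\qquad x=m+\xi\sqrt m>0 .
$$
By Stirling's formula, $g_m\to g\triangleq(2\pi)^{-1/2}e^{-\xi^2/2}$ uniformly on bounded intervals. Since $x^m/m!\le e^x$, we also have
\begin{equation}\label{small}
N^{-1}|h|^2\le e^{(\xi-\tau)\sqrt m}.
\end{equation}

Let $b(\xi)\triangleq\beta(\xi)\beta(\rho-\xi)$. This function is supported in $[-1,\rho+1]$ and equals $\beta$ on $(-\infty,\rho]$. For $m\ge2$, define $k\in C_c^\infty(\C\setminus\{0\})$ by
\begin{equation}\label{defk}
k(\zeta)\triangleq-\sqrt{m!}\;e^{|\zeta|^2}\,\overline\zeta^{\,-m-1}b(\xi)=-\frac{\sqrt m}{\overline\zeta}\cdot\frac{h\,b(\xi)}{g_m(\xi)} .
\end{equation}
As $\partial\xi/\partial\zeta=\overline\zeta/\sqrt m$, we get
\begin{equation}\label{defmu}
\mu\triangleq\overline\zeta k-\frac{\partial k}{\partial\zeta}=-e^{|\zeta|^2}\frac{\partial}{\partial\zeta}\big(e^{-|\zeta|^2}k\big)=\frac{h\,b'(\xi)}{g_m(\xi)} .
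\end{equation}
On $\C^N$, set
\begin{gather*}
\alpha_0\triangleq\frac1{\sqrt N}\sum_{j=1}^Nk(z_j)\dd\overline{z_j},\qquad
\Theta\triangleq\prod_{j=1}^N\beta\big(\rho+2-\xi(z_j)\big),\\
E\triangleq\Big\{z:\max_j\xi(z_j)>\rho\Big\}.
\end{gather*}
The function $\Theta$ has compact support, takes values in $[0,1]$, and equals $1$ outside $E$. Its $j$th factor equals $1$ near the support of $k(z_j)$. Therefore
\begin{equation}\label{theta}
\vartheta\alpha_0=\frac1{\sqrt N}\sum_{j=1}^N\mu(z_j),\qquad\vartheta(\Theta\alpha_0)=\Theta\,\vartheta\alpha_0 .
\end{equation}
Finally, write
$$
c_0\triangleq\Big(\int_{-1}^0\frac{(\beta')^2}{g}\dd\xi\Big)^{1/2},\qquad
A(\rho)\triangleq\int_{-1}^\rho\frac{\beta^2}{g}\dd\xi .
$$
The number $c_0$ is independent of the parameters, while $A(\rho)\to\infty$ as $\rho\to\infty$.

\begin{lemma}\label{norms}
We have $\gamma(E)\to0$. The norms $\|\alpha_0\|$ and $\|\vartheta\alpha_0\|$ are bounded in $m$, and
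$$
\limsup\|\one_{E^c}\alpha_0\|^2\le A(\rho),\qquad\limsup\|\one_{E^c}\vartheta\alpha_0\|\le c_0 .
$$
\end{lemma}

\begin{proof}
Since $\gamma\{|\zeta|^2>x\}=e^{-x}$, we have $\gamma(E)\le Ne^{-m-\rho\sqrt m}\to0$.

The product of $h$ with a bounded radial function has mean zero. So the terms $\mu(z_j)$ are orthogonal, and \eqref{defk}--\eqref{theta} give
$$
\|\alpha_0\|^2=\int\frac{m}{m+\xi\sqrt m}\cdot\frac{b^2}{g_m}\dd\xi\to\int\frac{b^2}{g}\dd\xi,\qquad
\|\vartheta\alpha_0\|^2=\int\frac{(b')^2}{g_m}\dd\xi\to\int\frac{(b')^2}{g}\dd\xi .
$$
On $E^c$, the two sums do not change if $k$ and $\mu$ are multiplied by $\one_{\{\xi\le\rho\}}$. The same computation for these truncated functions has limits $A(\rho)$ and $c_0^2$.
\end{proof}

\begin{lemma}\label{conc}
Let $\delta>0$. Suppose that $G=G_m$ is a smooth function on $\C$ with values in $\C$ or $\C^2$, supported in $\{\xi\le\tau-\delta\}$, and that
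$$
|G|\le M|h|,\qquad|G_\zeta|+|G_{\overline\zeta}|\le Mm|h| .
$$
Then the variance of $W\triangleq N^{-1}\sum_{j=1}^N|G(z_j)|^2$ tends to zero, and
$$
|\db W|\le Mm\,e^{-\delta\sqrt m/2}\sqrt W\quad\text{everywhere on }\C^N .
$$
\end{lemma}

\begin{proof}
By independence and \eqref{small}, the variance is at most
$$
N^{-1}\int|G|^4\dd\gamma\le M^4e^{-\delta\sqrt m}.
$$
Using \eqref{small} again,
$$
|\db W|^2\le\frac1{N^2}\sum_j|G(z_j)|^2\big(|G_\zeta(z_j)|+|G_{\overline\zeta}(z_j)|\big)^2\le M^2m^2e^{-\delta\sqrt m}\,W .\qedhere
$$
\end{proof}

\subsection{The case of $(0,1)$-forms}

\begin{proof}[Proof of Proposition \ref{block} for $t=0$]
Fix $R\ge1$, to be chosen at the end, and take $\tau=3R$ and $\rho=4R$. Put
$$
v\triangleq h\,\chi(\xi/R),\qquad y\triangleq\frac1{\sqrt N}\sum_{j=1}^Nv(z_j).
$$
The form $\db y$ is small at most points. We shall cut off $y$ in such a way that this becomes true at every point.

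\medskip\noindent\emph{Step 1: the first cutoff.}
For large $m$, we have $m/2\le|\zeta|^2\le2m$ on the support of $v$. From
$$
v_{\overline\zeta}=h\,\frac{\zeta\,\chi'(\xi/R)}{R\sqrt m},\qquad
v_\zeta=h\Big(\frac{m\,\chi(\xi/R)}{\zeta}+\frac{\overline\zeta\,\chi'(\xi/R)}{R\sqrt m}\Big)
$$
we get $|v_{\overline\zeta}|\le3|h|/R$ and $|v_\zeta|\le2\sqrt m\,|h|$ for large $m$. The second derivatives of $v$ are bounded by $Mm|h|$. Hence Lemma \ref{conc} applies to $G=(v_\zeta/\sqrt m,\,Rv_{\overline\zeta})$ with $\delta=R$. Here
$$
W=\frac{|\partial y|^2}{m}+R^2|\db y|^2,\qquad\int W\dd\gamma\le13 .
$$
Let $\chi_1\triangleq\chi(W/14)$. By Lemma \ref{conc} and Chebyshev's inequality,
\begin{equation}\label{cut1}
\gamma\{\chi_1\ne1\}\to0,\qquad\sup|\db\chi_1|\le Mm\,e^{-R\sqrt m/2}.
\end{equation}
On the support of $\chi_1$ we have $W\le28$, and therefore
\begin{equation}\label{grad}
|\partial y|\le6\sqrt m,\qquad|\db y|\le6/R .
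\end{equation}

\medskip\noindent\emph{Step 2: the logarithmic cutoff.}
Set
$$
L\triangleq\frac{R\sqrt m}{4},\qquad\chi_2\triangleq\chi\Big(\frac{\log(1+|y|^2)}{L}\Big),\qquad u_0\triangleq y\chi_1\chi_2 .
$$
On the support of $\chi_2$ we have $|y|\le e^L$, so $u_0$ is bounded. By \eqref{grad}, on the support of $\chi_1$,
$$
|y|\,|\db\chi_2|\le\frac2L\cdot\frac{|y|^2}{1+|y|^2}\big(|\partial y|+|\db y|\big)\le\frac{24\sqrt m}{L}=\frac{96}R .
$$
Together with \eqref{cut1} and \eqref{grad}, this gives, for large $m$,
\begin{equation}\label{bounded}
\sup|\db u_0|\le\frac6R+\frac{96}R+Mm\,e^{L-R\sqrt m/2}\le\frac{103}R .
\end{equation}

\medskip\noindent\emph{Step 3: the pairing.}
Both $v$ and $\mu$ have mean zero. By \eqref{defmu} and \eqref{theta},
$$
(y,\vartheta\alpha_0)=\int_\C v\,\overline\mu\dd\gamma=\int_\R\chi(\xi/R)\,b'(\xi)\dd\xi=\int_{-1}^0\beta'\dd\xi=1 .
$$
Since $\|v\|\le1$ and $\int v^2\dd\gamma=0$, independence and \eqref{small} yield
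$$
\int|y|^4\dd\gamma\le2\|v\|^4+N^{-1}\int|v|^4\dd\gamma\le3 .
$$
In particular, $\gamma\{\chi_2\ne1\}\to0$. Thus the measure of $Z\triangleq\{\chi_1\chi_2\Theta\ne1\}$ tends to zero. Using \eqref{theta}, H\"older's inequality and Lemma \ref{norms}, we obtain
\begin{align*}
|(\db u_0,\Theta\alpha_0)-1|&=|((\chi_1\chi_2\Theta-1)y,\vartheta\alpha_0)|\\
&\le(3\gamma(Z))^{1/4}\|\vartheta\alpha_0\|\to0 .
\end{align*}

Now put $u=Ru_0/103$ and $\alpha=\Theta\alpha_0/(c_0+1)$, and choose $R\ge206(c_0+1)\Lambda$. By \eqref{bounded} and Lemma \ref{norms}, all the required properties hold for large $m$. The bound $C$ depends only on $R$, and the condition $\gamma(E)\le\epsilon$ affects only the choice of $m$.
\end{proof}

\subsection{An extension to higher degrees}

Multiplying $\db u$ by $\mathrm d\overline\zeta$ in a new variable would destroy the example, since the product has the primitive $\pm\overline\zeta\,\db u$. We multiply instead by the form $\eta$ of the next lemma.

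\begin{lemma}\label{factor}
For every $B\ge1$ there is $C'\ge1$ with the following property. For every $\epsilon>0$ there exist $N'\in\N$, smooth $(0,1)$-forms $\eta$ and $\alpha'$ on $\C^{N'}$, with $\alpha'$ compactly supported, and a Borel set $E'\subset\C^{N'}$ such that
\begin{gather*}
\sup|\eta|\le2,\qquad\sup|\db\eta|\le\epsilon,\qquad|(\eta,\alpha')|\ge\tfrac13,\qquad\gamma(E')\le\epsilon,\\
\|\one_{(E')^c}\alpha'\|\le2,\qquad\|\one_{(E')^c}\vartheta\alpha'\|\le\frac1B,\qquad\|\alpha'\|\le C',\qquad\|\vartheta\alpha'\|\le C' .
\end{gather*}
\end{lemma}

\begin{proof}
Choose $\rho>0$ with $A\triangleq A(\rho)>B^2c_0^2$. Then choose $\delta\in(0,\rho/2)$ and $c\in C_c^\infty(\R)$, supported in $(-\infty,\rho-2\delta]$, such that
$$
0\le c\le1,\qquad\int\frac{c\,b^2}{g}\dd\xi\ge\frac A2 .
$$
Take $\tau=\rho-\delta$, $N'=N$, $E'=E$ and $\alpha'=\Theta\alpha_0/\sqrt A$. By Lemma \ref{norms} and \eqref{theta}, the assertions which do not involve $\eta$ hold for large $m$, with $C'$ independent of $m$.

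Put
$$
G\triangleq\frac{c(\xi)\,k}{\sqrt A},\qquad\eta_0\triangleq\frac1{\sqrt N}\sum_{j=1}^NG(z_j)\dd\overline{z_j}.
$$
Then $\db\eta_0=0$. On the support of $k$, the function $\sqrt{m!}\,e^{|\zeta|^2}\overline\zeta^{\,-m-1}$ is bounded by $M|h|$, its logarithmic derivatives are $O(\sqrt m)$, and the first derivatives of $\xi$ are bounded. So Lemma \ref{conc} applies to $G$. Here $W=|\eta_0|^2$, and
$$
\int W\dd\gamma\to\frac1A\int\frac{c^2b^2}{g}\dd\xi\le1 .
$$
Define $\eta\triangleq\chi(W/2)\eta_0$. Then $|\eta|\le2$. By Lemma \ref{conc}, the form $\db\eta=\frac12\chi'(W/2)\,\db W\wedge\eta_0$ tends to zero uniformly.

The same lemma shows that $\int W^2\dd\gamma$ is bounded and, together with Lemma \ref{norms}, that the measure of $Z\triangleq\{\chi(W/2)\Theta\ne1\}$ tends to zero. Hence $\|\one_Z\eta_0\|\to0$. Since $\|\alpha_0\|$ is bounded,
$$
\lim(\eta,\alpha')=\lim\frac{(\eta_0,\alpha_0)}{\sqrt A}=\frac1A\int\frac{c\,b^2}{g}\dd\xi\ge\frac12 .
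$$
All the assertions therefore hold for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block} for all $t$]
Assume the proposition for $t$, and let $\Lambda>0$. Let $C$ be the constant for $t$ and $27\Lambda$, and let $C'$ be the constant of Lemma \ref{factor} for $B=C$.

Given $\epsilon>0$, first choose $N,u,\alpha,E$ for $t$, $27\Lambda$ and $\epsilon/2$. Then apply Lemma \ref{factor} with $\min\{\epsilon/2,(1+\sup|u|)^{-1}\}$ in place of $\epsilon$. On $\C^N\times\C^{N'}$, put
$$
\widetilde u\triangleq u\wedge\eta,\qquad\widetilde\alpha\triangleq\alpha\wedge\alpha',\qquad\widetilde E\triangleq(E\times\C^{N'})\cup(\C^N\times E').
$$
Then $\widetilde u$ is bounded, $\gamma(\widetilde E)\le\epsilon$, and
$$
\db\widetilde u=\db u\wedge\eta+(-1)^tu\wedge\db\eta,\qquad
\vartheta\widetilde\alpha=\vartheta\alpha\wedge\alpha'+(-1)^{t+1}(\vartheta\alpha')\,\alpha .
$$
Norms and inner products are multiplicative for forms in disjoint sets of variables. Consequently,
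$$
\sup|\db\widetilde u|\le3,\qquad\|\one_{\widetilde E^c}\vartheta\widetilde\alpha\|\le2+\frac CB=3,\qquad\|\widetilde\alpha\|,\ \|\vartheta\widetilde\alpha\|\le2CC' .
$$
The form $u\wedge\db\eta$ has degree two in the second group of variables, so it is pointwise orthogonal to $\widetilde\alpha$. Therefore
$$
|(\db\widetilde u,\widetilde\alpha)|=|(\db u,\alpha)|\,|(\eta,\alpha')|\ge9\Lambda .
$$
The forms $\widetilde u/3$ and $\widetilde\alpha/3$ now satisfy the proposition for $t+1$, with the constant $CC'$.
\end{proof}

\section{Optimal integrability for the $\overline{\partial}$ equation}

Our second main result applies in particular to $\ell^p$ with the measure and the norms of \cite{YZ}.

\begin{theorem}\label{sharp}
Let $P$ be a standard Gaussian measure on $X$ and let $s,t\ge0$. Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(x)/x^2\to\infty$ as $x\to\infty$, and put $\Phi(\infty)=\infty$. Then there is a $\db$-closed $(s,t+1)$-form $f$ on $X$ such that:

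{\rm 1)} $|f|\le1$ everywhere, and the map $\z\mapsto(f_{I,K}(\z))_{I,K}$ is continuous from $X$ to $\ell^2$;

{\rm 2)} for every nonempty open set $U\subset X$ and every solution of $\db v=f$ on $U$,
$$
\int_U\Phi(c|v|)\dd P=\infty,\qquad\forall\,c>0 .
$$
\end{theorem}

\begin{proof}
It suffices to treat $s=0$. The general case follows by taking the exterior product with one fixed $\mathrm dz^I$ and considering the coefficients $v_{I,J}$ for that $I$.

Let $C_n$ be the constant of Proposition \ref{block} for $\Lambda=4^n$. Choose $x_n\ge1$ such that
\begin{equation}\label{growth}
\Phi(x/n)\ge C_n^2x^2,\qquad\forall\,x\ge x_n .
\end{equation}
Let $N_n,u_n,\alpha_n,E_n$ be given by the proposition for $\epsilon=(C_nx_n)^{-2}$. Let $D_n\subset\C^{N_n}$ be an open polydisc, centered at $0$ and of radius $r_n$, which contains the support of $\alpha_n$. Since $\|e_j\|_X\to0$, there are pairwise disjoint sets $F_n\subset\N$ with $N_n$ elements such that
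\begin{equation}\label{sparse}
(1+r_n)\sum_{j\in F_n}\|e_j\|_X\le\frac1n .
\end{equation}
Regard $u_n$ as a form in the variables $(z_j)_{j\in F_n}$, and define
$$
f\triangleq\sum_{n=1}^\infty2^{-n}\,\db u_n .
$$
The series converges uniformly, which proves 1). Each coefficient of $f$ comes from at most one term of the series, so $\db f=0$.

Suppose that $\db v=f$ on $U$ and that $\int_U\Phi(c|v|)\dd P<\infty$. Then also $\int_U|v|^2\dd P<\infty$. Choose a ball $B(\z_0,3r)\subset U$. For fixed $n$, write $\z=(w,\z')$, where now
$$
w=(z_j)_{j\in F_n},\qquad\z'=\z-\sum_{j\in F_n}z_je_j .
$$
Accordingly $P=\gamma\times P'$. Let $Y_n$ be the set of those $\z'$ with $\|\z'-\z_0\|_X<2r$. By \eqref{sparse}, we have $\int\|\z-\z'\|_X\dd P\le1/n$. For all large $n$, it follows from \eqref{sparse} and Markov's inequality that
$$
D_n\times Y_n\subset U,\qquad P'(Y_n)\ge P(B(\z_0,r))-\frac1{nr}\ge p_0\triangleq\frac12P(B(\z_0,r))>0 .
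$$

Let $v^{(n)}\triangleq\sum_{J\subset F_n}v_J\dd\overline z^J$. By Remark \ref{fubini}, for almost every $\z'\in Y_n$ the form $v^{(n)}(\cdot,\z')$ solves $\db v^{(n)}=2^{-n}\db u_n$ on $D_n$. Testing with $\alpha_n$ gives
$$
2^n\le|(v^{(n)},\vartheta\alpha_n)|\le\Big(\int_{D_n}|v|^2\dd\gamma\Big)^{1/2}+C_n\Big(\int_{D_n\cap E_n}|v|^2\dd\gamma\Big)^{1/2}.
$$
Split the last integral according to whether $|v|<x_n$ or $|v|\ge x_n$. For $n\ge1/c$, the choice of $\epsilon$ and \eqref{growth} yield
$$
C_n^2\int_{D_n\cap E_n}|v|^2\dd\gamma\le1+\int_{D_n}\Phi(c|v|)\dd\gamma .
$$
Squaring the previous inequality and integrating over $Y_n$, we arrive at
$$
p_0\,4^n\le2\int_U|v|^2\dd P+2+2\int_U\Phi(c|v|)\dd P
$$
for all large $n$. The right side is finite and independent of $n$. This contradiction proves 2).
\end{proof}

\begin{corollary}\label{range}
Let $P$ be standard Gaussian, let $\Omega\subset X$ be a nonempty pseudoconvex open set, and let $s,t\ge0$, $2\le q\le\infty$ and $1\le r\le\infty$. The following are equivalent:

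{\rm 1)} every $\db$-closed $(s,t+1)$-form with $|f|\in L^q(\Omega,P)$ has a solution of \eqref{eq} with $|u|\in L^r(\Omega,P)$;

{\rm 2)} $r\le2$.
\end{corollary}

\begin{proof}
For $r\le2$, use Theorem \ref{main} with $\varphi=0$ and the finiteness of $P$. For $r>2$, restrict to $\Omega$ the form given by Theorem \ref{sharp} for $\Phi(x)=x^2\log(e+x)$.
\end{proof}

\begin{remark}\rm
The form in Theorem \ref{sharp} has no locally bounded solution on any nonempty open set. This does not conflict with Lempert's theorem on $\ell^1$. Our form is bounded and continuous for the pointwise norm of the $L^2$ theory, whereas \cite{Lem99} assumes Lipschitz continuity in the much stronger norm of $(\ell^1)^*$.
\end{remark}

\end{document}
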